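\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dthree}{\frac{d^3p}{(2\pi)^3}}
\begin{document}

\begin{center}
{\Large\bf On how well any experiment can distinguish\\ between Majorana and Dirac neutrinos}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the difference between Majorana and Dirac neutrinos at finite mass, to all orders in the weak interactions. For any lepton number conserving apparatus with bounded couplings to smeared left-handed neutrino fields, the probability of any outcome differs by at most an explicit quantity of order $m_\nu^2$. The bound holds for arbitrary mixing, baseline and number of neutrinos, and its constant is optimal both for charged and for neutral currents. The forward-backward asymmetry in $e^+e^-\to\nu\nu$ is a special case.
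\end{abstract}

\section{Introduction}

The weak interactions involve the neutrino only through its left-handed field. This field can be made massive by joining it to a sterile partner, which gives a Dirac particle, or to its own conjugate, which gives a Majorana particle. At zero mass the two choices describe the same physics. That they are hard to tell apart at small mass is known as the practical confusion theorem~\cite{ks,ka}. Hansen~\cite{ha} showed in particular that the forward-backward asymmetry in $e^+e^-\to\nu\nu$ has the same massless limit in the two cases.

The limit of one amplitude does not tell us how large the difference can be in a complete experiment. An experiment may use many neutrinos, let them interact repeatedly and coherently, and follow them over distances where the oscillation phases are large. In this letter we prove a bound which covers all of this. For charged current couplings it says that the Majorana and Dirac probabilities of any outcome obey
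\[
|P_M-P_D|\le 2\Lambda^2 ,
\]
where $\Lambda=O(m_\nu)$ is the lepton number violating propagator integrated against the strengths of the couplings. We then show that the constant 2 cannot be lowered, and that the two theories can be told apart almost with certainty when $\Lambda$ is of order one.

\section{The bound at finite mass}

The confusion theorem has been checked in many reactions~\cite{ks,ka,ha,mp,zr}. It has also been disputed, on the grounds that identical particles must be antisymmetrized however small their mass is~\cite{kim}. The most general answer is that of Akhmedov and Trautner~\cite{at}. They showed, with mixing left aside, that quantum statistics gives no exception in any standard model process when $m_\nu/E$ is negligible; see also ref.~\cite{bpp}. To our knowledge, none of these works gives an inequality at finite mass for the summed perturbation series.

The closest mathematical results concern open quantum systems~\cite{ms,ll,hz}. There one bounds the effect of changing the two-point function of a Gaussian bath, and ref.~\cite{hz} treats fermionic baths coupled linearly to a finite system. That bound has the form $e^x-1$, with $x$ linear in the change, so here it would be of first order in $m_\nu$ and would not cover neutral currents. We share with these papers the expansion in the change of the two-point function. We combine it with an interpolation between Gaussian theories, an idea which goes back to Slepian~\cite{sl}.

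Let the masses be $m_i$, with largest value $m$, and let $U$ be the mixing matrix, Majorana phases included. Let $\chi_i$ and $\chi_i'$ be independent free two-component Majorana fields of mass $m_i$. In the Dirac case the left-handed flavour fields are $\nu_\alpha=\sum_iU_{\alpha i}(\chi_i+i\chi_i')/\sqrt2$, and in the Majorana case they are $\nu_\alpha=\sum_iU_{\alpha i}\chi_i$~\cite{dhm}. Everything other than the neutrinos will be called the apparatus. Its own dynamics is arbitrary and is absorbed in the interaction picture. We make three assumptions.

\begin{itemize}
\item[(a)] The apparatus couples to finitely many smeared fields
\[
\nu_j(t)=\sum_{\alpha,a}\int d^3x\,f_j^{\alpha a}(\vec x)\,\nu_{\alpha a}(t,\vec x),\qquad \|f_j\|_2=1,
\]
where $a$ is the spinor index, and $f_j$ and its gradient are integrable. For $0\le t\le T$ the interaction $H(t)$ is a self-adjoint polynomial in $\nu_j(t)$ and $\nu_j^\dagger(t)$, written with the $\nu^\dagger$ on the left. Its coefficients are bounded apparatus operators, piecewise strongly continuous in $t$. Fermionic coefficients anticommute with the neutrino fields, and $H$ is even in fermions.
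\item[(b)] The apparatus has a lepton number $L$, and $e^{i\varphi L}He^{-i\varphi L}$ is obtained from $H$ by $\nu_j\to e^{i\varphi}\nu_j$. Its initial density matrix, and the operator $0\le\Pi\le1$ describing the outcome, commute with $L$ and with fermion parity.
\item[(c)] The neutrino fields start in their vacuum, and $\Pi$ acts on the apparatus.
\end{itemize}

The probability of the outcome is $P=\av{S^\dagger\Pi S}$, where $S$ is the time ordered exponential of $-i\int_0^THdt$. Sources, detectors, intermediate measurements and feedback are all included in the apparatus. The four-fermion weak interactions, with form factors on the fields and with vertices on a finite but arbitrarily fine grid, have the form (a). So does any other such interaction of left-handed neutrinos. Simple detectors of this kind are studied in ref.~\cite{pm}.

The two theories have the same correlators $\av{\nu\nu^\dagger}$ and $\av{\nu^\dagger\nu}$. In the Dirac case $\av{\nu\nu}=0$. In the Majorana case $\av{\nu_j(t)\nu_k(t')}=W_{jk}(t-t')$, with
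\beq\label{W}
W_{jk}(t)=\sum_{i,\alpha,\beta}U_{\alpha i}U_{\beta i}\,m_i\int\dthree\,\frac{e^{-iE_it}}{2E_i}\;
\hat f_j^\alpha(-\vec p)^T\epsilon\,\hat f_k^\beta(\vec p).
\eeq
Here $E_i=(p^2+m_i^2)^{1/2}$, and $\epsilon$ is the antisymmetric matrix with $\epsilon_{12}=1$. We put
\[
w_{jk}(t)=\max\left(|W_{jk}(t)|,\,|W_{kj}(-t)|\right).
\]

To state the bound, take four legs with mode indices $j_1,\dots,j_4$. Associate with them the anticommuting derivatives
\[
\partial_1=\frac{\partial}{\partial\nu_{j_1}},\quad
\partial_2=\frac{\partial}{\partial\nu_{j_2}},\quad
\partial_3=\frac{\partial}{\partial\nu^\dagger_{j_3}},\quad
\partial_4=\frac{\partial}{\partial\nu^\dagger_{j_4}}.
\]
For a set $B$ of legs let $\partial_B=\prod_{l\in B}\partial_l$ and $h_B(t)=\|\partial_BH(t)\|$. These operator norms do not depend on the masses or on the nature of the neutrino, because the equal time anticommutators do not. Let $\pi$ run over the 15 partitions of the four legs into $|\pi|$ blocks. Give each block $B$ a time $t_B\in[0,T]$, and let $t_l$ be the time of the block containing leg $l$. Our main result is that, {\em under assumptions (a)--(c), every outcome obeys $|P_M-P_D|\le\varepsilon$, where}
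\beq\label{main}
\varepsilon=\frac18\sum_\pi2^{|\pi|}\sum_{j_1,\dots,j_4}\int\prod_{B\in\pi}\big[dt_B\,h_B(t_B)\big]\;
w_{j_1j_2}(t_1-t_2)\,w_{j_3j_4}(t_3-t_4).
\eeq

The formula simplifies for ordinary charged and neutral currents,
\[
H=\sum_j\left(K_j^\dagger\nu_j+\nu_j^\dagger K_j\right)+\sum_{j,k}V_{jk}\,\nu_j^\dagger\nu_k .
\]
Put $g_j(t)=\|\partial H/\partial\nu_j\|$ and $v_{jk}(t)=\|V_{jk}(t)\|$. Regard $w$ as an integral kernel and $v$ as a matrix, both acting on functions of $j$ and $t$. One partition with four blocks, four with three blocks and two with two blocks contribute, and
\beq\label{ccnc}
\varepsilon=2\Lambda^2+4\,(g,wvw\,g)+{\rm Tr}\,(vwvw),
\eeq
where
\beq\label{Lambda}
\Lambda=(g,wg)=\sum_{j,k}\int_0^T\!\!dt\int_0^T\!\!dt'\,g_j(t)\,w_{jk}(t-t')\,g_k(t').
\eeq
For charged currents alone, $\varepsilon=2\Lambda^2$.

To prove the bound we join the two theories by the family
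\beq\label{family}
\nu_\alpha=\sum_iU_{\alpha i}\,(u\chi_i+u'\chi_i'),\qquad |u|^2+|u'|^2=1,\qquad \mu=u^2+u'^2 .
\eeq
Every member has the same $\av{\nu\nu^\dagger}$ and $\av{\nu^\dagger\nu}$, while $\av{\nu\nu}=\mu W$. By Wick's theorem the probability is therefore a function $P(\mu)$ of $\mu$ alone. The choice $u=e^{i\varphi}\cos\vartheta$, $u'=ie^{i\varphi}\sin\vartheta$ gives $\mu=e^{2i\varphi}\cos2\vartheta$. Thus every point of the disc $|\mu|\le1$ is a unitary theory with the same masses. The Dirac theory is at $\mu=0$, and the Majorana theory is at $\mu=1$.

The replacement $\nu\to e^{i\varphi}\nu$ sends $\mu$ to $e^{2i\varphi}\mu$. By (b) it is undone by a rotation of the apparatus which changes neither the initial state nor $\Pi$. Hence $P$ depends only on $r=|\mu|$. It is smooth on the disc (appendix~A), so $\partial_\mu\partial_{\bar\mu}P=(rP')'/4r$, and integrating twice gives the exact relation
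\beq\label{exact}
P_M-P_D=\int_0^1dr\;4r\ln(1/r)\;\partial_\mu\partial_{\bar\mu}P\big|_{\mu=r}.
\eeq
The weight $4r\ln(1/r)$ is positive and has integral one.

The two derivatives single out one contraction $\av{\nu\nu}$ and one contraction $\av{\nu^\dagger\nu^\dagger}$. Their four ends lie on at most four vertices, and all the other vertices can be summed into evolution operators. These are unitary, because each $\mu$ is a physical theory, and so they drop out of a norm estimate. We carry this out in appendix~A and find $|\partial_\mu\partial_{\bar\mu}P|\le\varepsilon$ on the whole disc. With eqn.~(\ref{exact}) this proves the bound.

Three consequences follow from the estimates of $W$ in appendix~B. First, let $1/\bar E$ be the largest of the mean values of $1/p$ in the modes $f_j$. Then $w_{jk}\le m/2\bar E$, and so
\beq\label{m2}
|P_M-P_D|\le{\cal A}\,\left(\frac{m}{2\bar E}\right)^2 ,
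\eeq
where ${\cal A}$ is eqn.~(\ref{main}) with $w$ replaced by 1. It is independent of masses and mixing. There is no term linear in $m$ and no logarithm, although arbitrarily soft neutrinos are included.

Second, suppose that the $h_B$ are bounded uniformly in time. For masses below any fixed value we then have
\beq\label{time}
|P_M-P_D|\le C\,m^2\,(T+T^2),
\eeq
where $C$ does not depend on the masses, on $T$, or on the distances between the modes. The oscillation phases need not be small. Indeed, both $\sup_tw_{jk}$ and $\int dt\,w_{jk}$ are $O(m)$, uniformly in these distances. Each partition defines a graph with the blocks as vertices and the two factors $w$ as edges. Use the integral bound on a spanning tree of each connected component, and the supremum on any remaining edge. This leaves one factor $T$ per component, and there are one or two components.

Third, let $M_{\alpha\beta}=\sum_iU_{\alpha i}U_{\beta i}m_i$ be the Majorana mass matrix. For a fixed experiment and $m\to0$,
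\beq\label{lead}
P_M-P_D=\sum C^{\alpha\beta\gamma\delta}M_{\alpha\beta}M^*_{\gamma\delta}+o(m^2),
\eeq
with coefficients determined by the massless theory. An apparatus which couples only to $\nu_e$ therefore sees only $|M_{ee}|^2$ at leading order, whether or not its signal violates lepton number. If $M_{ee}=0$, then for every such apparatus $|P_M-P_D|=O(m^6\ln^2m)$.

\section{The bound is optimal}

It is enough to consider one flavour. Let $q(\vec x)$ be real, smooth, spherically symmetric, normalized and of compact support. Let $\nu_1$ and $\nu_2$ be the two spinor components of the field, smeared with $q$. Then $W_{11}=W_{22}=0$ and
\[
W_{12}(t)=-W_{21}(t)=F(t)=\int\dthree\,|\hat q|^2\,\frac{m}{2E}\,e^{-iEt},
\]
\[
\av{\nu_j(t)\nu_k^\dagger(0)}=\av{\nu_j^\dagger(t)\nu_k(0)}=\frac{\delta_{jk}}2\int\dthree\,|\hat q|^2e^{-iEt}.
\]
We write $F_0=F(0)>0$. In the first two examples a coupling $\lambda$ acts for a time $T\to0$ with $\kappa=\lambda T$ fixed, so that $S\to e^{-iTH(0)}$.

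{\em Neutral currents.} Let $H=\lambda\sigma_x(n_1+n_2)$ with $n_j=\nu_j^\dagger\nu_j$. The two-level system starts in an eigenstate of $\sigma_z$ and is flipped with probability $\av{\sin^2\kappa(n_1+n_2)}$. The means $\av{n_j}$ are the same in the two theories, while $\av{n_1n_2}$ is larger by $F_0^2$ in the Majorana case. Hence
\[
P_M-P_D=F_0^2\left(\sin^22\kappa-2\sin^2\kappa\right)=2F_0^2\kappa^2+O(\kappa^4).
\]
Eqn.~(\ref{ccnc}) gives $\varepsilon=2F_0^2\kappa^2+O(\kappa^3)$, so the ratio tends to one as $\kappa\to0$.

{\em Charged currents.} Take $n$ copies $\nu_{a1},\nu_{a2}$ of the two modes, $a=1,\dots,n$, with disjoint supports. The apparatus has two parts. One is a reservoir of lepton number, described by an angle $\phi$ with $L=-i\partial_\phi$, and initially in the state $L=0$. The other consists of $2n$ anticommuting self-adjoint operators $\gamma_{aj}$ with unit square, initially in the state where every $i\gamma_{a1}\gamma_{a2}=1$. We choose
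\[
H=i\lambda\sum_{a,j}\gamma_{aj}\eta_{aj},\qquad
\eta_{aj}=e^{i\phi}\nu_{aj}+e^{-i\phi}\nu_{aj}^\dagger,\qquad
\Pi=\frac{1+Z}2,
\]
with $Z=\prod_ai\gamma_{a1}\gamma_{a2}$. The terms of $H$ commute with each other and anticommute with $Z$. Therefore
\[
S^\dagger ZS=Z\prod_{a,j}\left(\cos2\kappa+\gamma_{aj}\eta_{aj}\sin2\kappa\right).
\]
Averaging over the $\gamma$'s leaves $\prod_a(\cos^22\kappa+i\eta_{a1}\eta_{a2}\sin^22\kappa)$.

Now move the copies far apart. Their mutual two-point functions vanish by the Riemann--Lebesgue lemma, so at fixed $\phi$ the expectation value factorizes. We have $\av{i\eta_{a1}\eta_{a2}}=0$ for Dirac neutrinos and $-2F_0\sin2\phi$ for Majorana neutrinos. Thus
\begin{align*}
P_M-P_D&=\frac12\int_0^{2\pi}\frac{d\phi}{2\pi}\left(\cos^22\kappa-2F_0\sin^22\kappa\,\sin2\phi\right)^n-\frac12\cos^{2n}2\kappa\\
&=8n(n-1)F_0^2\kappa^4+O(\kappa^6).
\end{align*}
In the same limit $\Lambda=2nF_0\kappa^2$. As $\kappa\to0$ the ratio $(P_M-P_D)/2\Lambda^2$ tends to $1-1/n$, and $n$ is arbitrary. The constant 2 is therefore optimal, for every $m>0$.

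{\em Long exposures.} The bound also has the right order of magnitude when it is not small. To see this we use a simple model of resonant neutrinoless double electron capture, whose description as an oscillation between atoms is known~\cite{bdj}. Take levels $|0\rangle,|1\rangle,|2\rangle$ with $L=0,1,2$ and energies $0,\Delta,0$, where $\Delta>0$ and $|1\rangle$ is fermionic. In the Schr\"odinger picture the coupling is
\[
\lambda\left(|1\rangle\langle0|\,\nu_1+|2\rangle\langle1|\,\nu_2+{\rm h.c.}\right).
\]
We start in $|0\rangle$ and look for $|2\rangle$.

At $\lambda=0$ the ground level is doubly degenerate and is separated from the rest of the spectrum by $\min(m,\Delta)$. The perturbation is bounded and has no matrix elements within this level. By analytic perturbation theory~\cite{kato}, the evolution for $\lambda\to0$ at fixed $\tau=\lambda^2T$ converges to that generated by the second order effective Hamiltonian. Its two diagonal elements are equal, by the correlators given above. The off-diagonal element vanishes in the Dirac case. In the Majorana case it has modulus $\lambda^2b$, with
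\[
b=\int\dthree\,|\hat q|^2\,\frac{m}{2E(E+\Delta)} .
\]
Hence $P_M-P_D\to\sin^2b\tau$, while $\Lambda\le2\tau\int dt\,|F(t)|$.

As $m\to0$ the ratio $b/m$ tends to a positive constant, and $\int dt\,|F|=O(m)$. At $\tau=\pi/2b$ the two theories are thus told apart with probability approaching one, at a value of $\Lambda$ which stays bounded as $m\to0$. So the massless limit is smooth for each experiment, but not uniformly over all experiments. With these modes, an exposure $\lambda^2T$ of order $1/m$ is sufficient, and by eqn.~(\ref{ccnc}) it is also necessary.

\section{The forward-backward asymmetry}

The asymmetry in $e^+e^-\to\nu\nu$ is defined once we say how the neutrino is identified. Let $\Pi_F$ and $\Pi_B$ describe the mutually exclusive outcomes that a negative lepton is produced in a forward or in a backward detector, and put $A=(P_F-P_B)/(P_F+P_B)$. The operator
\[
X=(1-A_D)\,\Pi_F-(1+A_D)\,\Pi_B
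\]
has mean zero in the Dirac theory and mean $(A_M-A_D)(P_F+P_B)_M$ in the Majorana theory. Our bound applies to $(X+1+A_D)/2$, which lies between 0 and 1. Therefore
\beq\label{afb}
|A_M-A_D|\le\frac{2\varepsilon}{(P_F+P_B)_M}.
\eeq
Whenever the detectors respond to massless neutrinos, the asymmetries agree up to $O(m^2)$, to all orders in the couplings. This is the finite mass form of the result of ref.~\cite{ha}.

A lowest order calculation with plane waves shows that the $m^2$ term is really present. We take one flavour, $Z$ exchange, and an isotropic detector coupled to the left-handed field at a point. Let $\beta=(1-4m^2/s)^{1/2}$ and $A_e=(g_L^2-g_R^2)/(g_L^2+g_R^2)$, where $g_{L,R}$ are the electron couplings. The matrix elements of appendix~C give
\[
A_D=\frac{3A_e\,\beta\,(3+\beta^2)}{2\,(3+5\beta^2)},\qquad A_M=\frac34A_e\,\beta .
\]
Both tend to $3A_e/4$, and their difference is
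\beq
A_D-A_M=\frac{9A_e\beta}{3+5\beta^2}\,\frac{m^2}{s}\;\simeq\;\frac98A_e\,\frac{m^2}{s}.
\eeq

\section{Conclusion}

We have turned the confusion theorem into an inequality which holds at finite mass, for every outcome and to all orders in the couplings. The difference between Majorana and Dirac neutrinos is at most quadratic in the lepton number violating propagator, and the constant is optimal both for charged and for neutral currents.

The bound is a worst case which allows for fully coherent effects. For a macroscopic detector it will usually be far above the actual difference, and it may exceed one. It requires form factors, and we have not proved a version for strictly pointlike vertices. It concerns absolute probabilities: rare outcomes, such as neutrinoless double beta decay or the endpoint of a spectrum~\cite{mr}, can have much larger relative differences. Finally, the known ways of obtaining an unsuppressed difference lie outside our assumptions. Relic neutrinos~\cite{lls} are excluded by (c), and interactions with right-handed neutrinos~\cite{ro} by (a).

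\appendix

\section{Summing the series}

Put $Z=2\Pi-1$, so that $\|Z\|\le1$ and $P=(1+\av{S^\dagger ZS})/2$. Expand $S$ and $S^\dagger$ in Dyson series. Read from right to left, the vertices are ordered along a contour ${\cal C}$ which runs from $0$ to $T$, passes $Z$, and returns to $0$.

For every $\mu$ the equal time anticommutators are canonical, since $W_{jk}(0)=-W_{kj}(0)$. In particular $\|\nu_j\|=1$. Let $a(t)$ be the sum of the norms of the coefficients in $H$, and let $d$ be its degree. The term of order $n$ in $\av{S^\dagger ZS}$ is then at most $(2\int a\,dt)^n/n!$. By Wick's theorem it is a polynomial in $\mu$ and $\bar\mu$, because
\[
\av{\nu_j(t)\nu_k(t')}=\mu\,W_{jk}(t-t'),\qquad
\av{\nu_j^\dagger(t)\nu_k^\dagger(t')}=\bar\mu\,W_{kj}(t'-t)^* .
\]

The derivative $\partial_\mu$ of a product of fields and apparatus operators is a sum over pairs of fields $\nu$. Each pair is brought together, with the sign of the anticommutations, and is replaced by $W$. What remains is the expectation value of the other operators, in the same theory. The derivative $\partial_{\bar\mu}$ acts in the same way on pairs of $\nu^\dagger$. After $k$ derivatives the above estimate is thus multiplied by at most $(dn)^{2k}(\sup w)^k$. All the differentiated series converge uniformly on $|\mu|\le1$, so $P$ is smooth and may be differentiated term by term.

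In $\partial_\mu\partial_{\bar\mu}$, label the two selected $\nu$'s by 1, 2 and the two selected $\nu^\dagger$'s by 3, 4. This counts each choice four times. Call a vertex marked if it contains a selected field. The marked vertices define a partition $\pi$ of the labels.

Move the selected fields to the left end of their own vertices. The signed sum over their positions inside a vertex turns $H$ into $\partial_BH$. If both ends of a contraction lie on one vertex, the antisymmetry of $W(0)$ supplies the sign for their two possible orders. The remaining sign depends only on $\pi$ and on the order of the marked vertices along ${\cal C}$, since $Z$ and all the unmarked vertices are even.

We may therefore sum over the unmarked vertices with the marked ones held fixed. On each interval of ${\cal C}$ between consecutive insertions this gives the Dyson series of the evolution operator. The result is
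\beq\label{second}
\partial_\mu\partial_{\bar\mu}P=\frac18\sum_\pi\sum_{j_1,\dots,j_4}\int_{\cal C}\prod_{B\in\pi}dz_B\;
\sigma\,{\cal W}_{12}\,\overline{\cal W}_{34}\,
\Big\langle T_{\cal C}\Big[Z\prod_{B\in\pi}\partial_BH(z_B)\;e^{-i\int_{\cal C}H}\Big]\Big\rangle_\mu .
\eeq
Here $T_{\cal C}$ orders along the contour and $|\sigma|=1$. The factors ${\cal W}_{12}$ and $\overline{\cal W}_{34}$ are the Majorana contractions of legs 1, 2 and of legs 3, 4, taken in contour order.

These two factors are bounded by $w_{j_1j_2}(t_1-t_2)$ and $w_{j_3j_4}(t_3-t_4)$. The operator in brackets is a product of unitaries, of $Z$ and of the $\partial_BH$, so its norm is at most $\prod_Bh_B$. Each contour integral covers $[0,T]$ twice, which gives the factor $2^{|\pi|}$. This proves $|\partial_\mu\partial_{\bar\mu}P|\le\varepsilon$.

\section{Estimates of the propagator}

{\em Supremum.} In eqn.~(\ref{W}) we have $m_i/E_i\le m/p$. Since $UU^\dagger=1$, we also have $\sum_i|\sum_\alpha U_{\alpha i}\hat f^\alpha|^2=\sum_\alpha|\hat f^\alpha|^2$. The Cauchy--Schwarz inequality then gives
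\[
|W_{jk}|\le\frac m2\left(\int\dthree\frac{|\hat f_j|^2}{p}\right)^{1/2}
\left(\int\dthree\frac{|\hat f_k|^2}{p}\right)^{1/2}\le\frac{m}{2\bar E}.
\]
The integrals are finite because $\hat f_j$ is bounded and square integrable.

{\em Integral over time.} Choose units in which $m\le1$, and let $I(t)$ be one of the momentum integrals in eqn.~(\ref{W}). It is enough to bound $\int dt\,|I|$ uniformly in $m_i$ and under translations of $f_j$ and $f_k$. With $\xi(\vec x)=\int d^3y\,f_j^\alpha(\vec x+\vec y)^T\epsilon f_k^\beta(\vec y)$, the angular integration gives
\[
I(t)=\frac1{4\pi^2}\int_{m_i}^\infty dE\;G(p)\,e^{-iEt},\qquad
G(p)=\int d^3x\,\xi(\vec x)\,\frac{\sin p|\vec x|}{|\vec x|}.
\]
The number $c=\|(1-\nabla^2)\xi\|_1$ is finite, as one sees by putting one derivative on each $f$. It is unchanged by translations. Integration by parts shows that $(1+p^2)G$ is the same integral with $\xi$ replaced by $(1-\nabla^2)\xi$. Hence
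\[
|G|\le\frac{c\,p}{1+p^2},\qquad\left|\frac{dG}{dp}\right|\le\frac{3c}{1+p^2}.
\]

As $G(0)=0$, we may extend $G$ by zero to $E<m_i$ without a jump. From $dE=(p/E)\,dp$ and $1\le E/p\le1+1/p$ we get
\[
\int dE\,|G|^{3/2}\le\int dp\,|G|^{3/2},\qquad
\int dE\left|\frac{dG}{dE}\right|^{3/2}\le\int dp\,\Big(1+\frac1p\Big)^{1/2}\left|\frac{dG}{dp}\right|^{3/2}.
\]
Both are at most a numerical constant times $c^{3/2}$. By the Hausdorff--Young inequality, the $L^3$ norms of $I$ and $tI$ are at most a constant times $c$. H\"older's inequality gives
\[
\int dt\,|I|\le\big\|(1+|t|)^{-1}\big\|_{3/2}\;\big\|(1+|t|)\,I\big\|_3\le{\rm const}\cdot c .
\]
Thus $\int dt\,w_{jk}=O(m)$, uniformly in the positions of the modes.

{\em Small masses.} Since $E_i-p\le m_i^2/E_i$, we have
\[
\left|\frac{e^{-iE_it}}{E_i}-\frac{e^{-ipt}}p\right|\le\frac{m_i^2}{E_i^2}\left(\frac1p+|t|\right).
\]
Against $|\hat f_j||\hat f_k|$ this integrates to $O(m_i^2\ln m_i)$ for $|t|\le T$. Therefore
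\[
W_{jk}(t)=\sum_{\alpha,\beta}M_{\alpha\beta}\,W^{\alpha\beta}_{jk}(t)+O(m^3\ln m),
\]
where $W^{\alpha\beta}_{jk}$ is the momentum integral at zero mass. If only $\nu_e$ is coupled and $M_{ee}=0$, then $w=O(m^3\ln m)$, and eqn.~(\ref{main}) is $O(m^6\ln^2m)$.

As $m\to0$ all the two-point functions tend to those of the massless theory, uniformly in $\mu$. By the uniform convergence shown in appendix~A, so does the expectation value in eqn.~(\ref{second}). Inserting this in eqn.~(\ref{exact}) gives eqn.~(\ref{lead}).

\section{Matrix elements}

We use the standard helicity amplitudes; see refs.~\cite{mp,zr} for this reaction. Work in the centre of mass frame and neglect the electron mass. Let $c$ now denote the cosine of the angle between the electron and the detected neutrino, which moves along $z$. The electron current is purely spatial. For a left-handed electron its two circular components and its $z$ component have squared moduli $(1+c)^2/4$, $(1-c)^2/4$ and $(1-c^2)/2$. For a right-handed electron $c\to-c$.

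In the Dirac case the current $\bar u\gamma^\mu P_Lv$ is transverse for the helicities $(-,+)$ and $(+,-)$, with magnitudes $\sqrt2(E+p)$ and $\sqrt2(E-p)$. For equal helicities its spatial part is along $z$ and has magnitude $m$. In the Majorana case the exchanged diagram subtracts the same current with $P_R$. Both transverse magnitudes then become $2\sqrt2\,p$, and the spatial part for equal helicities cancels. Put
\[
X_\pm=1+c^2\pm2A_ec .
\]
In a common normalization, the numbers of neutrinos emitted along $z$ are
\[
\begin{array}{l|ccc}
 & (-,+) & (+,-) & (-,-)\ \mbox{and}\ (+,+),\ \mbox{each}\\ \hline
\mbox{Dirac} & (1+\beta)^2X_+ & (1-\beta)^2X_- & (1-\beta^2)(1-c^2)\\
\mbox{Majorana} & 4\beta^2X_+ & 4\beta^2X_- & 0
\end{array}
\]
The factor $1/2$ for identical particles is cancelled because either of the two may be the one along $z$.

An isotropic detector responds to $u^\dagger P_Lu$, which is diagonal in helicity. It produces a negative lepton with weight $(1+\beta)/2$ for negative helicity and $(1-\beta)/2$ for positive helicity~\cite{lls}. The counting rates are therefore
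\begin{align*}
R_D&=2\left[1+\beta^2+2\beta^2c^2+A_e\beta(3+\beta^2)\,c\right],\\
R_M&=4\beta^2\left[1+c^2+2A_e\beta\,c\right].
\end{align*}
Integrating over the two hemispheres gives the asymmetries of section~4.

\end{document}
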